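\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}

\title[Second order field equations for $p$-forms]
{A classification of second order field equations for $p$-forms coupled to gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension, all generally covariant and gauge invariant
variational equations of second order for a metric and any finite collection of
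abelian $p$-form fields, $p\geq 1$. Apart from functions of the field strengths and
Chern-Simons terms, their Lagrangians form a finite dimensional space. This space is
parametrized by invariants of binary forms, and all its elements are given by one
formula. The result extends the theorem of Lovelock and the vector-tensor theorem of
Horndeski to forms of any degree. It also classifies the $p$-form Galileons in all
dimensions, and shows that each of them can be coupled to gravity without raising the
order of the equations.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $D\geq 2$. We consider on $\R^D$ a metric $g$ of fixed signature and differential
forms $A^1,\dots,A^N$ of degrees $1\leq p_\sigma\leq D-1$, with field strengths
$F^\sigma=dA^\sigma$. A system of field equations $E$ assigns to each variation
$c=(c_A,c_g)$ of the fields at a point a density $\langle E,c\rangle$, linear in $c$.
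It is \textit{variational} if its Fr\'echet derivative is formally self-adjoint or,
equivalently, if it is locally the Euler-Lagrange expression $\mc E(L)$ of a
Lagrangian $L$.

We call $E$ a \textit{second order theory} if it is variational and is a smooth
$GL_D^+$-equivariant function of $g$, $F$, $\nabla F$ and the Riemann tensor, defined
for all values of these arguments. Nothing is assumed about the order or the
invariance of $L$. In a \textit{flat second order theory} the metric is constant and
is not varied, and $E$ is a variational, smooth, $SO(g)$-equivariant function of $F$
and $\partial F$. A flat theory which depends on $\partial F$ alone is called a
\textit{Galileon}.

The problem solved in this paper is to find all such theories. For the metric alone
the answer is Lovelock's theorem [Lov71]. Horndeski [Hor76] treated one $1$-form in
dimension $4$, assuming that Maxwell's equations hold in flat space. For scalar
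fields, which we do not consider, see [Hor74] and [DGSZ11]. For forms of higher
degree the following is known. Deffayet, Deser and Esposito-Far\`ese [DDE10]
constructed $p$-form Galileons, described the curvature counterterms which keep their
equations of second order, and computed them in examples. A single $1$-form has no
nonlinear Galileon [DGMW14]. Deffayet, Mukohyama and Sivanesan [DMS16] bounded from
above the number of Galileons of a single $p$-form and found one for $p=3$. With
Garcia-Saenz they classified these Galileons for $D\leq 11$ [DGMS17]. In curved
space, Feng and L\"u [FL16] constructed a family of couplings of $F$ to the
curvature. They observed that further couplings appear as $p$ grows, and left their
classification open ([FL16], Section 3). To our knowledge no completeness theorem was
available in curved space for general $p$ and $D$, nor in flat space when $E$ is
allowed to depend on $F$.

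The answer is expressed through binary forms. Let $\eta=(\eta_1,\eta_2)$, and let
$\mc P$ be the free supercommutative algebra generated by the coefficients of binary
forms
\[
F^\sigma(\eta)\ \text{ of degree } p_\sigma+1,\qquad
H^\sigma(\eta)\ \text{ of degree } p_\sigma\qquad(1\leq\sigma\leq N).
\]
A coefficient of a form of degree $q$ has the parity of $q$ and has \textit{weight}
$q/2$. The group $SL_2$ acts on $\mc P$ through $\eta$. Define odd derivations
$S_1,S_2$ of $\mc P$ by
\begin{equation}\label{S}
S_\alpha H^\sigma(\eta)=\frac{\partial F^\sigma(\eta)}{\partial\eta_\alpha},
\qquad S_\alpha F^\sigma(\eta)=0 .
\end{equation}
We denote by $\mc K_{w,e}$ the space of $SL_2$-invariants of weight $w$ and of degree
$e$ in the $H^\sigma$ which are annihilated by $S_1$ and $S_2$. It is finite
dimensional, and it vanishes unless $w$ is an integer.

To turn invariants into Lagrangians we use two sets of Grassmann variables
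$\theta_1^\mu,\theta_2^\mu$, $1\leq\mu\leq D$, as in [CKRS17]. For a differential
form $\omega$, let $\omega(\eta)$ be the result of the substitution
$dx^\mu\mapsto\eta_1\theta_1^\mu+\eta_2\theta_2^\mu$. Put
$\nabla_\alpha=\theta_\alpha^\mu\nabla_\mu$ for $\alpha=1,2$. From now on we usually
omit $\sigma$. The identity $dF=0$ reads
$(\eta_1\nabla_1+\eta_2\nabla_2)F(\eta)=0$, so there is a unique binary form
$H(\eta)$ with
\begin{equation}\label{H}
\nabla_1F(\eta)=\eta_2H(\eta),\qquad \nabla_2F(\eta)=-\eta_1H(\eta).
\end{equation}
Thus elements of $\mc P$ can be evaluated on fields. Let $\iota_\mu$ be the
contraction with $\partial/\partial x^\mu$, and let $H^I$ and $B^I_\mu$ run over the
corresponding coefficients of the forms $H^\sigma(\eta)$ and
$B^\sigma_\mu(\eta)=(\iota_\mu F^\sigma)(\eta)$. We set
\begin{equation}\label{Delta}
\Omega=\tfrac12R_{\mu\nu\rho\tau}\theta_1^\mu\theta_1^\nu\theta_2^\rho\theta_2^\tau,
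\qquad b_\mu=\sum_IB_\mu^I\frac{\partial}{\partial H^I},
\qquad \Delta=g^{\mu\nu}b_\mu b_\nu ,
\end{equation}
the sign of the curvature being fixed by \eqref{coord} below. Finally, let $\Tr_r$ be
the linear form on the Grassmann algebra which sends
$\theta_1^{\mu_1}\theta_2^{\nu_1}\cdots\theta_1^{\mu_r}\theta_2^{\nu_r}$ to
$\det(g^{\mu_i\nu_l})$ and vanishes in bidegrees other than $(r,r)$. For
$\psi\in\mc P$ we define
\begin{equation}\label{L}
L_{\psi,r}=\sqrt{|g|}\;\Tr_r\big(\exp(\Omega+\tfrac14\Delta)\,\psi\big).
\end{equation}
For instance, the $L_{1,2m}$ are the Lovelock Lagrangians. We say that a triple of
nonnegative integers $(w,e,r)$ is \textit{admissible} if
\begin{equation}\label{adm}
w<r\leq D,\qquad r\equiv w+e \pmod 2,\qquad (w,r)\neq(0,D).
\end{equation}
A \textit{Chern-Simons term} is a linear combination, with constant coefficients, of
$D$-forms $A^{\sigma_0}\wedge F^{\sigma_1}\wedge\dots\wedge F^{\sigma_s}$. Our main
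result is:

\begin{theorem}\label{main}
The second order theories are exactly the Euler-Lagrange expressions of the
Lagrangians
\begin{equation}\label{general}
L=\sqrt{|g|}\,f(g,F)+L_{CS}+\sum_{(w,e,r)\ \mathrm{admissible}}L_{\psi_{w,e,r},\,r},
\end{equation}
where $f$ is a smooth $GL_D^+$-invariant function, $L_{CS}$ is a Chern-Simons term
and $\psi_{w,e,r}\in\mc K_{w,e}$. The theory determines the invariants
$\psi_{w,e,r}$ uniquely.
\end{theorem}

Since $w<D$, the last sum ranges over a finite dimensional space. It is polynomial in
$F$ and does not involve the orientation, although neither property is assumed. In
flat space $\Omega=0$, and only the terms with $r\leq w+e$ remain.

\begin{theorem}\label{flat}
The flat second order theories are exactly those given by \eqref{general} with $g$
constant and with the sum restricted to $r\leq w+e$. The invariants $\psi_{w,e,r}$
are again unique. In particular, every flat second order theory extends to a second
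order theory on curved space.
\end{theorem}

For Galileons the answer takes a classical form.

\begin{theorem}\label{gal}
Let $n\geq 3$. The space of Galileons which are homogeneous of degree $n-1$ is
isomorphic to the space of $SL_2$-invariants of degree $n$ of the forms
$H^\sigma(\eta)$ with weight at most $D-n+1$. For a single $p$-form this space is
zero if $D<n-1+np/2$, and otherwise it is
\[
\big(S^n(S^p\R^2)\big)^{SL_2}\ \text{ for $p$ even},\qquad
\big(\Lambda^n(S^p\R^2)\big)^{SL_2}\ \text{ for $p$ odd}.
\]
\end{theorem}

Section 1 collects the algebraic tools. In Section 2 we attach to a theory its
symbol, which is its part of highest degree in the second derivatives, and we bound
the space of possible symbols by studying highest weight vectors. That Young diagrams
with two columns govern the case of Galileons was found in [DMS16]. When $E$ depends
on $F$ the first row can be longer, and a new differential constraint appears. In
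Section 3 we prove that the Lagrangians \eqref{L} have second order equations and
that their symbols attain the bound. The exponential in \eqref{L} is a closed form
for counterterms of the kind introduced in [DDE09] and [DDE10]. The three theorems
are proved in Section 4. Section 5 contains examples. For instance, a $3$-form in
dimension $11$ has exactly eight couplings of type \eqref{L} besides those of
Lovelock.

\section{Preliminaries}

\subsection{Highest weight vectors}
Let $V=\R^D$. Polynomial functions of covariant tensors on $V$ form a completely
reducible $GL_D$-module. The weight of a monomial in the components is the sequence
whose $i$-th entry counts the occurrences of the index $i$. A \textit{highest weight
vector} is a weight vector which is unchanged when a substitution
\begin{equation}\label{unip}
dx^i\mapsto dx^i+\varepsilon\,dx^l,\qquad i<l,
\end{equation}
is applied to all its arguments. Its weight is a non-increasing sequence. We write
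$2^a$ for $a$ entries equal to $2$, and we omit final zeros. The following fact is
classical (see [GW09], Section 12.3).

\begin{lemma}\label{spherical}
The irreducible $GL_D$-module with highest weight $(\lambda_1,\dots,\lambda_D)$ has a
one dimensional space of $SO(g)$-invariants if all $\lambda_i$ have the same parity.
Otherwise it has no nonzero invariant.
\end{lemma}

For a symmetric tensor $h$ put $\hat h=h_{\mu\nu}\theta_1^\mu\theta_2^\nu$. Let
$\ell_a$ be the linear form on the Grassmann algebra which takes the coefficient of
$\theta_1^1\theta_2^1\cdots\theta_1^a\theta_2^a$. Both $\hat h$ and $\ell_a$ are
$SL_2$-invariant.

\begin{lemma}\label{howe}
Consider polynomial functions of exterior forms $\omega_1,\dots,\omega_s$ of degrees
$q_1,\dots,q_s$ and of a symmetric tensor $h$, on a space of dimension at least $a$.
Let $\mc A$ be the free supercommutative algebra on the coefficients of binary forms
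of degrees $q_1,\dots,q_s$ and on an even invariant variable $\rho$ of weight $1$.
Then
\[
\varphi\mapsto\ell_a\big(\varphi(\omega_1(\eta),\dots,\omega_s(\eta),\hat h)\big)
\]
is an isomorphism from the $SL_2$-invariants of weight $a$ in $\mc A$ onto the space
of highest weight vectors of weight $(2^a)$.
\end{lemma}

\begin{proof}
These highest weight vectors involve only the indices $1,\dots,a$, and they are the
$SL_a$-invariants with $2a$ indices. So we may work on $\R^a$.

We first treat functions which are multilinear in the $\omega_i$ and independent of
$h$. We allow $q_i=0$, so that we may assume $s\geq2$. Taking all degrees with
$\sum q_i=2a$ together, consider the map
\[
\pi:\ \omega_1\otimes\dots\otimes\omega_s\mapsto
\ell_a\big(\omega_1(\eta^{(1)})\cdots\omega_s(\eta^{(s)})\big)
\]
from $\Lambda^{2a}(\R^a\otimes\R^s)$ to the $SL_2$-invariant polynomials of degree
$2a$ in $\eta^{(1)},\dots,\eta^{(s)}\in\R^2$. It is nonzero, $SL_a$-invariant and
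$GL_s$-equivariant. By skew and symmetric Howe duality [How95], the $SL_a$-invariants
of the source, and the target, are irreducible $GL_s$-modules with highest weight
$(a,a)$. Hence $\pi$ is an isomorphism between them. Its transpose, in multidegree
$(q_1,\dots,q_s)$, is the map of the lemma.

The general case follows by polarization. Each copy of $h$ is replaced by the
symmetric product of two $1$-forms $\beta,\gamma$. The only element bilinear in the
odd coefficients of $\beta(\eta)$ and $\gamma(\eta)$ and symmetric under their
exchange is, up to a factor, $\beta_1\gamma_2+\gamma_1\beta_2$. This is the
corresponding value of $\hat h$.
\end{proof}

\subsection{Two pairs of odd derivations}
Besides \eqref{S}, we need the odd derivations $Q_1,Q_2$ of $\mc P$ given by
\begin{equation}\label{Q}
Q_\alpha F(\eta)=\eta_\alpha H(\eta),\qquad Q_\alpha H(\eta)=0.
\end{equation}

\begin{definition}
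$\mc Z_{a,n}$ is the space of $SL_2$-invariants in $\mc P$ of weight $a$ and of
degree $n$ in $H$ which are annihilated by $Q_1$ and $Q_2$.
\end{definition}

\begin{lemma}\label{super}
If $n\leq1$ and $(a,n)\neq(0,0)$, then $\mc Z_{a,n}=0$. For $w\geq1$, the map
$Q_1Q_2:\mc K_{w,e}\to\mc Z_{w-1,e+2}$ is bijective.
\end{lemma}

\begin{proof}
Let $G_{\alpha\beta}$ be the even derivation acting on the forms $F(\eta),H(\eta)$ as
$\eta_\alpha\partial/\partial\eta_\beta$, and let $\mathsf N$ count the degree in $H$.
On generators one checks that the $Q_\alpha$ anticommute, that the $S_\alpha$
anticommute, and that
\[
Q_\alpha S_\beta+S_\beta Q_\alpha=G_{\alpha\beta}+\delta_{\alpha\beta}\mathsf N .
\]
Each pair spans a two dimensional $SL_2$-module, so $Q_1Q_2$ and $S_2S_1$ commute
with $SL_2$. Thus $Q_1Q_2$ maps $\mc K_{w,e}$ to $\mc Z_{w-1,e+2}$, and $S_2S_1$ maps
in the opposite direction. On invariants of weight $a$ we have
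$G_{\alpha\beta}=a\delta_{\alpha\beta}$. Moreover $S_1$ lowers the eigenvalue of
$G_{22}+\mathsf N$ by one, and $Q_1$ raises it by one.

For $\varphi\in\mc Z_{a,n}$ we get $Q_1S_1\varphi=(a+n)\varphi$ and
$Q_2S_1\varphi=0$. Hence $Q_2S_2S_1\varphi=(a+n-1)S_1\varphi$, and
\[
Q_1Q_2S_2S_1\varphi=(a+n-1)(a+n)\varphi .
\]
In the same way $S_1S_2Q_2Q_1\psi=(w+e)(w+e+1)\psi$ for $\psi\in\mc K_{w,e}$. This
proves the second claim. If $n=0$, then $S_1\varphi=0$, so $a\varphi=0$. If $n=1$,
then $S_2S_1\varphi=0$, so again $a\varphi=0$. Only constants have weight zero, since
all $p_\sigma\geq1$.
\end{proof}

\subsection{A Poincar\'e lemma}
The next lemma is a case of the invariant Poincar\'e lemma (cf.\ [HKS97]). We include
a proof because we need primitives which do not depend on $x$.

\begin{lemma}\label{poincare}
Let $\omega$ be a form of degree less than $D$ whose components are polynomial in $F$
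and linear in $\partial F$. If $d\omega=0$ for all $A$, then $\omega=d\Theta$, where
the components of $\Theta$ are polynomials in $F$.
\end{lemma}

\begin{proof}
Let $\mc D=\R[\partial_1,\dots,\partial_D]$. For a $\mc D$-module $X$ let
$\mathsf H^i(X)$ be the cohomology of $X\otimes\Lambda V^*$ with differential
$dx^\mu\partial_\mu$. It vanishes for $i<D$ if $X$ is free. Let $M_p$ be the module
spanned by the derivatives of the components of a generic closed $(p+1)$-form, graded
by the number of derivatives. In particular $M_{-1}=\R$. There are exact sequences
\[
0\to M_p\to\mc D\otimes\Lambda^pV\to M_{p-1}\to0\qquad(p\geq0),
\]
in which the first map raises the grading by one and the second preserves it. The
tensor product of a free module with any $X$, with the Leibniz action, is free. So
for $i<D$ the connecting map
$\mathsf H^{i-1}(M_{p-1}\otimes X)\to\mathsf H^i(M_p\otimes X)$ is onto, and it
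preserves the grading. By induction,
$\mathsf H^i(M_{q_1}\otimes\dots\otimes M_{q_s})$ lies in grading zero for $i<D$. The
algebra of polynomials in $F$ and its derivatives is a sum of direct summands of such
tensor products. As $\omega$ has grading one, it has a primitive of grading zero.
\end{proof}

\section{Symbols}

\subsection{The Helmholtz conditions}
Let $E$ be a second order theory. Everything below also applies to flat theories,
with $c_g$ omitted. Write $u=(A,g)$. For a variation $c$ and covectors $\xi,\zeta$,
let $\partial_{c,\xi}$ be the derivative with respect to the jet variables $u_\mu$ in
the direction $c\,\xi_\mu$. Let $\partial_{c,\xi\zeta}$ be the derivative with
respect to the $u_{\mu\nu}$ in the direction
$\frac12c\,(\xi_\mu\zeta_\nu+\xi_\nu\zeta_\mu)$. Comparing the terms of orders two
and one in the Fr\'echet derivative and in its adjoint, we get
\begin{align}
\partial_{c',\xi\xi}\langle E,c\rangle&=\partial_{c,\xi\xi}\langle E,c'\rangle,
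\label{H1}\\
\partial_{c',\zeta}\langle E,c\rangle+\partial_{c,\zeta}\langle E,c'\rangle
&=2\frac{d}{dx^\nu}\,\partial_{c',\zeta\,dx^\nu}\langle E,c\rangle. \label{H2}
\end{align}
Put
\[
T_m(c_0,\dots,c_m;\xi_1,\dots,\xi_m)=
\partial_{c_1,\xi_1\xi_1}\cdots\partial_{c_m,\xi_m\xi_m}\langle E,c_0\rangle .
\]
The third derivatives of $u$ must cancel in \eqref{H2}, which gives
$\partial_{c'',\xi\xi}\partial_{c',\zeta\xi}\langle E,c\rangle=0$. Therefore
\begin{equation}\label{slm}
(\xi_l\cdot\partial_{\xi_i})T_m=0\qquad(i\neq l).
\end{equation}
So $T_m$ vanishes when the $\xi_i$ are linearly dependent, and $T_{D+1}=0$. We
recover the known fact that $E$ is polynomial in the second derivatives [AD80].

\begin{definition}
The \textit{degree} of $E$ is its degree $m$ in the second derivatives. If $m\geq1$,
the \textit{symbol} of $E$ is $T=T_m$.
\end{definition}

The symbol depends on the fields only through $g$ and $F$. By equivariance it is
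determined by its value at one metric $g_0$, which we take diagonal with entries
$\pm1$. We regard $T$ as an $SO(g_0)$-invariant function of $F$, the $c_i$ and the
$\xi_i$. Let $\partial_{\xi\wedge c}$ be the derivative with respect to $F$ in the
direction $\xi\wedge c_A$. In compositions of such derivatives the directions are
held fixed.

\begin{lemma}\label{conditions}
The symbol has the following properties.
\begin{enumerate}
\item It is symmetric and multilinear in $c_0,\dots,c_m$.
\item A linear change of $(\xi_1,\dots,\xi_m)$ by $M\in GL_m$ multiplies it by
$(\det M)^2$.
\item It depends on each $c_i$ only through its restriction to the subspace
$\xi_1=\dots=\xi_m=0$.
\item For each $i$, $\partial_{\xi_i\wedge c}T(c_0,\dots,c_m)$ is symmetric in
$c,c_0,\dots,c_m$.
\item $2\,\partial_{\zeta\wedge c}T(c,\dots,c)=
\sum_{i=1}^m\partial_{\xi_i\wedge c}\big[(\zeta\cdot\partial_{\xi_i})T\big](c,\dots,c)$
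for all covectors $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from \eqref{H1}. (2) follows from \eqref{slm}, as $T$ is quadratic in
each $\xi_i$. If $c_1$ is an exterior or symmetric multiple of $\xi_1$, then
$\partial_{c_1,\xi_1\xi_1}$ annihilates $\nabla F$ and the Riemann tensor. Together
with (1) and (2), this gives (3).

Now apply $\partial_{c_1,\xi_1\xi_1}\cdots\partial_{c_m,\xi_m\xi_m}$ to \eqref{H2}.
Since $[\partial_{c,\xi\xi},d/dx^\nu]=\xi_\nu\partial_{c,\xi}$ and $T_{m+1}=0$, we
obtain
\begin{multline*}
\partial_{\zeta\wedge c'}T(c,c_1,\dots,c_m)+\partial_{\zeta\wedge c}T(c',c_1,\dots,c_m)\\
=\sum_{i=1}^m\partial_{\xi_i\wedge c_i}\big[(\zeta\cdot\partial_{\xi_i})T\big]
(c,c_1,\dots,c_{i-1},c',c_{i+1},\dots,c_m).
\end{multline*}
Taking all the variations equal gives (5). Take instead $\zeta=\xi_1$. By \eqref{slm}
the right hand side becomes $2\,\partial_{\xi_1\wedge c_1}T(c,c',c_2,\dots,c_m)$.
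Permuting $c,c',c_1$, we find that each of the three derivatives in this identity is
the mean of the two others. So they are equal, and (4) follows.
\end{proof}

\subsection{The module of symbols}

\begin{definition}
For $1\leq m\leq D$, let $\mc T_{m,k}$ be the space of functions $T$, polynomial in
$F$, which have the properties (1)--(5) and for which $T(c,\dots,c)$ is homogeneous
of degree $k$ in $c_g$. No $SO(g_0)$-invariance is required.
\end{definition}

The space $\mc T_{m,k}$ is a $GL_D$-module. Properties (1)--(5) pass to the
homogeneous components of $T$ with respect to $c_g$ and with respect to $F$.

Let $V''$ be the span of $dx^{m+1},\dots,dx^D$. We decompose
\begin{equation}\label{split}
F=F''+\sum_{i\leq m}dx^i\wedge B_i+\cdots,
\end{equation}
where $F''$ and the $B_i$ lie in $\Lambda V''$ and the omitted terms contain at least
two of $dx^1,\dots,dx^m$.

\begin{lemma}\label{hw}
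Let $T\in\mc T_{m,k}$ be a nonzero highest weight vector. For variations $c$ built
from $V''$, put
\[
\Phi(F'',c)=T(F''+dx^1\wedge c_A;\,c,\dots,c;\,dx^1,\dots,dx^m).
\]
\begin{enumerate}
\item[(a)] The weight of $T$ has the form $(2+t,2^{m-1},\lambda)$ with $t\geq0$ and
$tk=0$.
\item[(b)] $\Phi$ is a highest weight vector of weight $\lambda$ for $GL_{D-m}$. It
has degree $k$ in $c_g$ and degree $m+1+t-k$ in $c_A$. For a given weight, it
determines $T$.
\item[(c)] $\partial_{\zeta\wedge c}\Phi(F'',c)=0$ for all $\zeta\in V''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the value of $T$ at $\xi_i=dx^i$. A generic $m$-tuple of covectors can
be brought to this one by $GL_m$ and the substitutions \eqref{unip}, so $\tau$
determines $T$. By (3) we may take all the $c_i$ to be built from $V''$. By (3) and
(4), $\tau$ does not depend on the omitted terms in \eqref{split}.

Consider the part of $\tau$ of degree $t$ in $B_1,\dots,B_m$. It is determined by
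\begin{equation}\label{iterate}
\partial_{dx^{i_1}\wedge c'_1}\cdots\partial_{dx^{i_t}\wedge c'_t}\,
\tau(F'';c_0,\dots,c_m),\qquad i_1,\dots,i_t\leq m.
\end{equation}
By (4), this expression is symmetric in all the $m+1+t$ variations. As the
derivatives commute, it is then symmetric in $i_1,\dots,i_t$ as well. By (2), this
symmetric tensor on $\R^m$ is invariant under the substitutions \eqref{unip} with
$l\leq m$. Hence it vanishes unless $i_1=\dots=i_t=1$.

So $\tau$ depends on $F$ only through $F''$ and $B_1$. As $T$ is a weight vector,
$\tau$ is homogeneous of some degree $t$ in $B_1$. The symmetric expression
\eqref{iterate} is recovered from $\Phi$ by polarization. It vanishes if $c_1'$ is a
variation of the metric alone, so by symmetry $t>0$ forces $k=0$. This proves (a) and
(b).

For $\zeta\in V''$, the invariance of $T$ under $dx^i\mapsto dx^i+\varepsilon\zeta$
gives $(\zeta\cdot\partial_{\xi_i})T=-\partial_{\zeta\wedge B_i}\tau$ at
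$F=F''+\sum_l dx^l\wedge B_l$ and $\xi_l=dx^l$. We differentiate this with respect to
$B_i$ in the direction $c_A$ and substitute in (5). The result is
\[
(m+2)\,\partial_{\zeta\wedge c}\,\tau(c,\dots,c)
+\partial_{\zeta\wedge B_1}\partial_{dx^1\wedge c}\,\tau(c,\dots,c)=0 .
\]
At $B_1=c_A$, Euler's identity turns this into
$(m+2+t)\,\partial_{\zeta\wedge c}\Phi=0$.
\end{proof}

\begin{proposition}\label{bound}
Let $(m,k)\neq(1,0)$.
\begin{enumerate}
\item[(a)] $\mc T_{m,k}$ is finite dimensional. For every theory of degree $m$, the
component of degree $k$ in $c_g$ of the symbol belongs to $\mc T_{m,k}$.
\item[(b)] The $SO(g_0)$-invariants of $\mc T_{m,k}$ lie in the sum of the isotypic
components with highest weights $(2+2j,2^{r-1})$, where $jk=0$ and $r\leq D$. In such
a component, they form a space of dimension at most $\dim\mc Z_{a,n}$, where
\begin{equation}\label{an}
a=r-m-k,\qquad n=m+1+2j-k.
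\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Either $m\geq2$, or $k\geq1$ and then $t=0$. In both cases the $m$-th entry of the
weight in Lemma \ref{hw} equals $2$. So the entries of $\lambda$ are at most $2$.
Every component of $F''$ and of $c$ carries at least one index, so $\Phi$ has degree
at most $2D$. Therefore all elements of $\mc T_{m,k}$ have degree at most $2D$ in
$F$. If $T$ is only smooth in $F$, the homogeneous terms of its Taylor series at any
point still satisfy (1)--(5). Hence its derivatives of order $2D+1$ vanish
everywhere. This proves (a).

By Lemma \ref{spherical}, an irreducible constituent contains an invariant only if
all the entries of its weight are even. This means that $t=2j$ and
$\lambda=(2^{r-m})$ for some $r\leq D$. The number of independent invariants is then
the multiplicity of the weight. For a highest weight vector $T$ of this weight, Lemma
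\ref{howe} gives a unique invariant $\varphi\in\mc P$ with
\begin{equation}\label{Phi}
\Phi(F'',c)=\ell''\big(\hat c_g^{\,k}\,\varphi(F''(\eta),c_A(\eta))\big).
\end{equation}
Here $\ell''$ takes the coefficient of $\prod_{m<i\leq r}\theta_1^i\theta_2^i$, and
$c_A(\eta)$ is substituted for $H(\eta)$. The weight of $\varphi$ is $a$ and its
degree in $H$ is $n$.

Write $\zeta(\eta)=\eta_1\zeta_{(1)}+\eta_2\zeta_{(2)}$. Since
$(\zeta\wedge c_A)(\eta)=\zeta(\eta)c_A(\eta)$, the function
$\partial_{\zeta\wedge c}\Phi$ is obtained by replacing $\varphi$ in \eqref{Phi} with
the invariant $\zeta_{(1)}Q_1\varphi+\zeta_{(2)}Q_2\varphi$. We apply Lemma
\ref{hw}(c), and Lemma \ref{howe} with $\zeta$ as an additional $1$-form. They give
$Q_1\varphi=Q_2\varphi=0$. Thus $T\mapsto\varphi$ is an injective linear map into
$\mc Z_{a,n}$.
\end{proof}

\section{Lagrangians with second order equations}

Put $d_\alpha=\theta^\mu_\alpha\partial_\mu$ and
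$\hat\Gamma^\lambda=\Gamma^\lambda_{\mu\nu}\theta_1^\mu\theta_2^\nu$. Write
$d_\eta=\eta_1d_1+\eta_2d_2$, and similarly $\nabla_\eta$. From the definitions we
have, in any coordinates,
\begin{equation}\label{coord}
\begin{gathered}
F(\eta)=d_\eta A(\eta),\qquad
B_\mu(\eta)=\partial_\mu A(\eta)-d_\eta(\iota_\mu A)(\eta),\\
H(\eta)=d_1d_2A(\eta)-\hat\Gamma^\lambda B_\lambda(\eta),\qquad
\Omega=d_1d_2\hat g+(\text{terms quadratic in }\Gamma),\\
2g_{\lambda\mu}\hat\Gamma^\mu=d_1(g_{\lambda\nu}\theta_2^\nu)
-d_2(g_{\lambda\nu}\theta_1^\nu)-\partial_\lambda\hat g .
\end{gathered}
\end{equation}

\subsection{Cancellation of the higher derivatives}
For tensors with values in the Grassmann algebra, we write $X\equiv Y$ if $X-Y$
involves derivatives of $A$ and $g$ of order at most two. Derivatives with respect to
odd variables are left derivatives.

\begin{lemma}\label{third}
\begin{enumerate}
\item[(a)] If $Y$ is a polynomial in the $H^I$ and $\Omega$ whose coefficients are
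tensors built algebraically from $g$, $F$ and $\theta$, then
$\nabla_1Y\equiv\nabla_2Y\equiv0$.
\item[(b)] If $Y=\exp(\Omega+\frac14\Delta)\chi$ with $\chi\in\mc P$, then
$\nabla_1\nabla_2Y\equiv\frac12\nabla^\mu(b_\mu Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Bianchi identity gives $\nabla_\alpha\Omega=0$. By \eqref{H},
$\eta_2\nabla_1H=\nabla_1\nabla_1F$ and $\eta_1\nabla_2H=-\nabla_2\nabla_2F$. The
right hand sides are commutators of covariant derivatives. So
$\nabla_\alpha H\equiv0$, which proves (a).

Next we claim that
\begin{equation}\label{box}
\nabla_1\nabla_2F\equiv0,\qquad
\nabla_1\nabla_2B_\mu\equiv\nabla_\mu H,\qquad
\nabla_1\nabla_2H\equiv\tfrac12(\nabla^\mu\Omega)B_\mu .
\end{equation}
The first relation follows from \eqref{H} and (a). In the second, both sides are
linear in $\nabla\nabla F$, so they contain no third derivative of $g$. By
\eqref{coord}, the third derivatives of $A$ enter both sides as $\partial_\mu
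d_1d_2A$. For the last relation we work at the center of normal coordinates, where
$\Gamma=0$ and $\partial\Gamma$ is expressed by the curvature. Up to terms built from
$F$, $\nabla F$ and the curvature, \eqref{coord} gives there
\[
\nabla_1\nabla_2H\equiv d_1d_2H\equiv-(d_1d_2\hat\Gamma^\lambda)B_\lambda
=\tfrac12(\nabla^\lambda\Omega)B_\lambda .
\]

Now regard $Y$ as a function of independent variables $F$, $B^I_\mu$, $H^I$ and
$\Omega$. The even derivations $b_\mu$ commute with each other and with
$\partial/\partial H^I$. Hence
\begin{equation}\label{heat}
\frac{\partial Y}{\partial\Omega}=Y,\qquad
\frac{\partial Y}{\partial B^I_\mu}=\frac12\,b^\mu\frac{\partial Y}{\partial H^I}.
\end{equation}
By (a), the cross terms in the Leibniz rule for $\nabla_1\nabla_2$ have order at most
two. Using \eqref{box} and \eqref{heat}, we find
\begin{align*}
\nabla_1\nabla_2Y
&\equiv\tfrac12(\nabla^\mu\Omega)\,b_\mu Y
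+\sum_I(\nabla_\mu H^I)\frac{\partial Y}{\partial B_\mu^I}\\
&=\frac12\Big((\nabla^\mu\Omega)\frac{\partial}{\partial\Omega}
+\sum_I(\nabla^\mu H^I)\frac{\partial}{\partial H^I}\Big)b_\mu Y
\equiv\tfrac12\nabla^\mu(b_\mu Y).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{second}
For all $\psi\in\mc P$ and all $r$, $\mc E(L_{\psi,r})$ is a second order theory.
\end{proposition}

\begin{proof}
The Lagrangian is covariant and gauge invariant, so only the order has to be checked.
Put $\Psi=\exp(\Omega+\frac14\Delta)\psi$ and $h=\delta g$. Two kinds of terms in
$\delta L_{\psi,r}$ may be discarded. The first are the terms without derivatives of
$\delta A$ and $h$ whose coefficients have order at most two. The second are the
terms $\sqrt{|g|}\Tr_r((\nabla_\alpha z)Y)$, where $z$ is built algebraically from
$g$, $\theta$ and a variation, and $Y$ is as in Lemma \ref{third}(a). Indeed
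$\sqrt{|g|}\Tr_r\nabla_\alpha(zY)$ is a divergence, so an integration by parts turns
them into terms of the first kind.

We have $\delta F=\nabla_\eta\delta A$ and
$\delta B_\mu=\nabla_\mu\delta A-\nabla_\eta(\iota_\mu\delta A)$. The tensor
$\delta\hat\Gamma$ is given by the last formula of \eqref{coord}, with $h$ in place
of $g$ and covariant derivatives on the right hand side. So, modulo contributions of
the two kinds above, we may replace
\[
\delta F\to0,\quad
\delta B_\mu\to\nabla_\mu\delta A,\quad
\delta H\to\nabla_1\nabla_2\delta A+\tfrac12(\nabla^\mu\hat h)B_\mu,\quad
\delta\Omega\to\nabla_1\nabla_2\hat h .
\]
Let $\delta A^I$ be the coefficients of $\delta A(\eta)$. By \eqref{heat}, what
remains of $\delta\Psi$ is the sum of the expressions
\[
(\nabla_1\nabla_2z)\,Y+\tfrac12(\nabla^\mu z)\,b_\mu Y
\]
over the pairs $(z,Y)=(\hat h,\Psi)$ and
$(z,Y)=(\delta A^I,\partial\Psi/\partial H^I)$. We integrate by parts and commute two
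covariant derivatives, which only adds a term of the first kind. Each expression
becomes $z\,\big(\nabla_1\nabla_2Y-\frac12\nabla^\mu(b_\mu Y)\big)$. By Lemma
\ref{third}(b), with $\chi=\psi$ or $\chi=\partial\psi/\partial H^I$, this is a term
of the first kind as well.
\end{proof}

\subsection{Computation of the symbols}
To an admissible triple $(w,e,r)$ with $w\geq1$ we attach integers $j,k\geq0$ and $m$
by
\begin{equation}\label{jkm}
r=w+e+2(k-j),\qquad jk=0,\qquad m=e+1+k-2j .
\end{equation}
The inequality $r>w$ gives $2j\leq e$ and $m\geq2$. The numbers \eqref{an} are then
$a=w-1$ and $n=e+2$.

\begin{lemma}\label{symbol}
Let $(w,e,r)$ be admissible, $w\geq1$, and $0\neq\psi\in\mc K_{w,e}$. Then
$\mc E(L_{\psi,r})$ has degree $m$ and its symbol lies in $\mc T_{m,k}$. The isotypic
component of the symbol with highest weight $(2+2j,2^{r-1})$ is nonzero. Its other
nonzero components have highest weights $(2+2j',2^{r'-1})$ with $j'<j$.
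\end{lemma}

\begin{proof}
We rescale the fields by
\begin{equation}\label{scale}
A(x)=\varepsilon A'(x/\varepsilon),\qquad g(x)=g_0+\varepsilon h(x/\varepsilon).
\end{equation}
First derivatives are unchanged and second derivatives are multiplied by
$\varepsilon^{-1}$. The terms which contribute to \eqref{L} are the
$\Omega^{k+i}\Delta^{j+i}\psi$ with $i\geq0$, and such a term has degree $m-1-i$ in
$(H,\Omega)$. So $\varepsilon^{m-1}L_{\psi,r}$, as a Lagrangian for $(A',h)$, extends
smoothly to $\varepsilon=0$. Its value there is a nonzero multiple of
\[
L^0=\Tr_r\big((d_1d_2\hat h)^k\Delta^j\psi\big),
\]
computed with the constant metric $g_0$. Its Euler-Lagrange expression for
$\varepsilon\neq0$ is $\varepsilon^m\mc E(L_{\psi,r})$. Therefore
$\mc E(L_{\psi,r})$ has degree at most $m$, and its part of degree $m$ at $g_0$ is
$\mc E(L^0)$.

Let $X=S^{2j}V\otimes\Lambda^rV\otimes\Lambda^rV$. We view the last two factors as
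the linear forms on the Grassmann algebra in bidegree $(r,r)$. Consider the
$GL_D$-equivariant linear map
\[
y=v^{2j}\otimes\ell\ \mapsto\
L_y=\ell\big((d_1d_2\hat h)^k(v^\mu b_\mu)^{2j}\psi\big)
\]
from $X$ to Lagrangians on flat space. Then $L^0=L_{y_0}$ with
$y_0=(g_0^{-1})^j\otimes\Tr_r$. Let $X_0$ be the submodule generated by $y_0$. By
equivariance and Propositions \ref{second} and \ref{bound}(a), $\mc E(L_y)$ is of
second order and homogeneous of degree $m$ in the second derivatives for all
$y\in X_0$, and its symbol defines a homomorphism $X_0\to\mc T_{m,k}$.

The vector $y_1=(\partial/\partial x^1)^{2j}\otimes\ell_r$ is a highest weight vector
of $X$ of weight $(2+2j,2^{r-1})$, and it spans its weight space. As $g_0$ is
diagonal, $y_0$ has a nonzero component in this weight space. So $y_1\in X_0$, and
$y_0$ has a nonzero projection to the irreducible module generated by $y_1$. Any
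other constituent of $X$ with a highest weight $(2+2j',2^{r'-1})$ has $j'+r'=j+r$ and
$j'\leq j$, hence $j'<j$. In view of Proposition \ref{bound}(b), it remains to prove
that $\mc E(L_{y_1})\neq0$.

Choose constant $F''$ and $c$ built from $V''$, and a form $A_0$ with $dA_0=F''$. We
evaluate $L_{y_1}$ on
\[
A=A_0+\phi\,c_A,\qquad h=\phi\,c_g,\qquad \phi=\phi(x^1,\dots,x^m).
\]
The Euler-Lagrange expression of the resulting Lagrangian for $\phi$ is the value of
$\langle\mc E(L_{y_1}),c\rangle$ on these fields. Denote the partial derivatives of
$\phi$ by subscripts, and put $K=d_1d_2\phi$. Then
\[
F=F''+d\phi\wedge c_A,\quad B_1(\eta)=\phi_1c_A(\eta),\quad H(\eta)=Kc_A(\eta),\quad
d_1d_2\hat h=K\hat c_g .
\]
Since $\psi$ has degree $e$ in $H$, we get
\[
L_{y_1}=\frac{e!}{(e-2j)!}\,\phi_1^{2j}\;
\ell_r\big(K^{m-1}\,\hat c_g^{\,k}\,\psi(F''+d\phi\wedge c_A,\,c_A)\big).
\]
By \eqref{Q}, the last factor is the value at $(F'',c_A)$ of
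\[
\psi+(d_1\phi)Q_1\psi+(d_2\phi)Q_2\psi-(d_1\phi)(d_2\phi)\,Q_1Q_2\psi .
\]
Only the last term supplies enough variables $\theta^i_\alpha$ with $i\leq m$. Let
$U^{il}$ be the cofactor matrix of the Hessian $(\phi_{il})$. Differentiating the
identity $\ell_m(K^m)=m!\det(\phi_{il})$ with respect to the Hessian gives
$\ell_m(K^{m-1}d_1\phi\,d_2\phi)=(m-1)!\,U^{il}\phi_i\phi_l$. So $L_{y_1}$ is a
nonzero constant times
\begin{equation}\label{scalar}
\Phi(F'',c)\cdot\phi_1^{2j}\,U^{il}\phi_i\phi_l,
\end{equation}
where $\Phi$ is given by \eqref{Phi} with $\varphi=Q_1Q_2\psi$. By Lemmas \ref{super}
and \ref{howe}, we can choose $F''$ and $c$ with $\Phi(F'',c)\neq0$.

Put $W=\phi_1^{2j}\det(\phi_{il})$. As $\partial_iU^{il}=0$, we have
\[
\partial_i(\phi\,\phi_1^{2j}U^{il}\phi_l)=\phi_1^{2j}U^{il}\phi_i\phi_l+(2j+m)\,\phi W .
\]
The Fr\'echet derivative of $W$ is the self-adjoint operator
$\partial_i\circ\phi_1^{2j}U^{il}\partial_l$. Hence $\mc E(\phi W)=(2j+m+1)W$. The
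Euler-Lagrange expression of \eqref{scalar} is therefore
$-(2j+m)(2j+m+1)\,\Phi\,W$, which is not zero.
\end{proof}

The admissible triples with $w=0$ and $\mc K_{w,e}\neq0$ are the $(0,0,2m)$ with
$0<2m<D$. We attach to them the pair $(m,k)=(m,m+1)$. Here $\mc E(L_{1,2m})$ is a
Lovelock tensor. It is nonzero and homogeneous of degree $m$ in the curvature
[Lov71], so its symbol is a nonzero element of $\mc T_{m,m+1}$.

\begin{proposition}\label{onto}
Let $(m,k)\neq(1,0)$. Taking the symbol of $\mc E(L_{\psi,r})$ defines an isomorphism
from the direct sum of the $\mc K_{w,e}$, over the admissible triples $(w,e,r)$ with
attached pair $(m,k)$, onto the $SO(g_0)$-invariants of $\mc T_{m,k}$.
\end{proposition}

\begin{proof}
Suppose that $k=m+1$. In Proposition \ref{bound}(b) we then have $j=n=0$, and Lemma
\ref{super} leaves only $a=0$, that is $r=2m+1$. So there is at most one invariant,
and there is none unless $2m<D$. The Lovelock symbol provides it.

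Suppose that $k\leq m$. By Lemma \ref{symbol} the map is triangular with respect to
$j$, and its diagonal blocks are injective and take values in distinct isotypic
components. So it is injective. Now let $j,r$ be as in Proposition \ref{bound}(b),
with $\mc Z_{a,n}\neq0$. We have $n\geq1$, hence $n\geq2$ by Lemma \ref{super}. Put
$w=a+1$ and $e=n-2$. Then \eqref{jkm} holds and $r-w=m+k-1>0$. So $(w,e,r)$ is
admissible with attached pair $(m,k)$, and it determines $j$. Since
$\dim\mc K_{w,e}=\dim\mc Z_{a,n}$ by Lemma \ref{super}, the dimension of the target
is at most that of the source.
\end{proof}

\section{The classification}

Two cases are not covered by Proposition \ref{onto}: the pair $(m,k)=(1,0)$, and the
theories of degree zero. They account for the first two terms of \eqref{general}. We
write $\langle E,c_A\rangle=\sum_\sigma c_A^\sigma\wedge E_\sigma$, where $E_\sigma$
is a form of degree $D-p_\sigma$. Recall that a variational system for the
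$A^\sigma$ which is polynomial and homogeneous of degree $s$ has the Lagrangian
\begin{equation}\label{homotopy}
\frac1{s+1}\sum_\sigma A^\sigma\wedge E_\sigma .
\end{equation}

\begin{lemma}\label{one}
Let $E$ be a flat second order theory which is linear and homogeneous in
$\partial F$. Then $E=\mc E(f)$ for a smooth $SO(g_0)$-invariant function $f(F)$.
\end{lemma}

\begin{proof}
We first drop the invariance and assume that $E$ is a homogeneous polynomial. Its
Fr\'echet derivative annihilates exact variations and is self-adjoint. Hence the
Fr\'echet derivative of $dE_\sigma$ vanishes, and $dE_\sigma=0$. By Lemma
\ref{poincare}, $E_\sigma=d\Theta_\sigma(F)$. An integration by parts turns
\eqref{homotopy} into a polynomial in $F$.

In general, $E$ is determined by its symbol $T$, and we must solve $Pf=T$ for the
constant coefficient operator
\[
(Pf)(c_0,c_1;\xi)=-\partial_{\xi\wedge c_0}\partial_{\xi\wedge c_1}f .
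\]
By the Ehrenpreis-Malgrange theorem ([H\"or90], Section 7.6), a system $Pf=T$ with
constant coefficients and smooth right hand side has a smooth solution on a convex
open set provided that $P'T=0$ for every constant coefficient operator $P'$ with
$P'P=0$. For constant $F_0$, the system $E(F_0+\varepsilon F,\varepsilon\partial F)$
is variational, and so is each of its Taylor coefficients in $\varepsilon$. By the
polynomial case, every homogeneous Taylor term of $T$ at $F_0$ lies in the image of
$P$. So $P'T$ vanishes at every $F_0$, and a solution $f$ exists.

The directions $\xi\wedge c_A$ span the space of field strengths, and an element of
$\ker P$ is affine along each of them. So $\ker P$ consists of polynomials of bounded
degree. Choose a $GL_D$-equivariant projection onto $\ker P$ from the polynomials of
at most that degree. There is a unique solution $f$ whose Taylor polynomial at $0$
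projects to zero. By uniqueness it is $SO(g_0)$-invariant.
\end{proof}

\begin{lemma}\label{zero}
A second order theory of degree zero is the Euler-Lagrange expression of a
Chern-Simons term plus a constant multiple of $\sqrt{|g|}$. The same holds for flat
theories.
\end{lemma}

\begin{proof}
Here $E$ is a function of $g$ and $F$. For $s\geq1$, put
\[
Y_s=\partial_{\xi_1\wedge c_1}\cdots\partial_{\xi_s\wedge c_s}\langle E,c_0\rangle
\qquad\text{at }g=g_0 .
\]
The right hand side of \eqref{H2} vanishes, so $Y_s$ is alternating in
$c_0,\dots,c_s$. As the derivatives commute, it is alternating in
$\xi_1,\dots,\xi_s$ as well. Thus $Y_{D+1}=0$ and $E$ is polynomial in $F$. Moreover
$Y_s$ vanishes when some $c_i$ is a variation of the metric alone. So the metric
component of $E$ is independent of $F$, and by equivariance it is a constant multiple
of $\sqrt{|g|}\,g^{\mu\nu}$.

By the same symmetries, $Y_s$ depends on the $c_i$ only through their restrictions to
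$\xi_1=\dots=\xi_s=0$. Consider the $GL_D$-module of multilinear functions with these
properties. As in Lemma \ref{hw}, a highest weight vector is determined by its value
at $\xi_i=dx^i$, so its weight begins with $1$. By Lemma \ref{spherical}, only the
weight $(1^D)$ carries an invariant. Therefore, at $F=0$ and for each choice of the
indices $\sigma$, the invariant $Y_s$ is a multiple of
$c_0\wedge\xi_1\wedge c_1\wedge\dots\wedge\xi_s\wedge c_s$. The value of $E_\sigma$
at $F=0$ is an invariant form of degree strictly between $0$ and $D$, so it vanishes.

Hence each $E_\sigma$ is a linear combination of exterior products of the field
strengths. This holds at $g_0$, and then for all $g$ by equivariance. Formula
\eqref{homotopy}, applied to each homogeneous part, gives the Chern-Simons term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{second}, every Lagrangian \eqref{general} defines a second order
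theory. Conversely, let $E$ be a second order theory of degree $m$. If $m\geq2$,
Propositions \ref{bound}(a) and \ref{onto} provide a sum of Lagrangians
$L_{\psi,r}$, with admissible triples, whose equations have the same degree and the
same symbol as $E$. Subtracting these equations lowers the degree. So we may assume
that $m\leq1$.

In the same way we remove the components of the symbol with $k\geq1$. The part of
degree one of $E$ at $g_0$ then involves neither the variation of the metric nor its
derivatives. It is variational, being the limit of $\varepsilon E$ under
\eqref{scale}. By Lemma \ref{one} it equals $\mc E(f)$ with $f$ invariant under
$SO(g_0)$. The group $GL_D^+$ is transitive on the metrics of the given signature,
with stabilizer $SO(g_0)$. So $f$ extends to a smooth invariant function $f(g,F)$.
After subtracting $\mc E(\sqrt{|g|}f)$ we are left with a theory of degree zero, and
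Lemma \ref{zero} applies.

For uniqueness, suppose that \eqref{general} has zero equations and that some
$\psi_{w,e,r}$ is nonzero. Take one for which the attached $m$ is largest, and let
$(m,k)$ be its pair. We have $(m,k)\neq(1,0)$, so $f$ and $L_{CS}$ do not contribute
to the component of $T_m$ in $\mc T_{m,k}$. This component is nonzero by Proposition
\ref{onto}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
The symbol of a flat theory has $k=0$, and by \eqref{jkm} the triples with $k=0$ are
those with $r\leq w+e$. For these triples, restricting $L_{\psi,r}$ to the metric
$g_0$ does not change the symbol. So the previous proof applies. The Lagrangian
\eqref{general} obtained in this way, read for arbitrary $g$, gives the extension to
curved space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gal}]
A homogeneous Galileon of degree $m=n-1$ is determined by its symbol. This is an
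invariant in the submodule of $\mc T_{m,0}$ formed by the functions independent of
$F$. For a highest weight vector of that submodule we have $t=0$, and $\varphi$ in
\eqref{Phi} involves only $H$. It has degree $n$ and weight $a=r-m\leq D-n+1$. The
proof of Proposition \ref{bound} thus bounds the dimension by that of the space in
the theorem.

Conversely, let $\varphi$ be such an invariant. It lies in $\mc Z_{a,n}$ by
\eqref{Q}. The invariant $\psi=S_2S_1\varphi\in\mc K_{a+1,n-2}$ is quadratic in $F$,
and it determines $\varphi$ by the proof of Lemma \ref{super}. The triple
$(a+1,n-2,a+n-1)$ is admissible, and in flat space its Lagrangian is
$\Tr_{a+n-1}\psi$. Each term of the equations has $n-1$ factors $A$ and $2n-2$
derivatives. The equations are of second order, so each factor carries exactly two
derivatives. We obtain a Galileon, which is nonzero for $\varphi\neq0$ by Theorem
\ref{flat}. For a single form, $a=np/2$ and the coefficients of $H$ have the parity
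of $p$.
\end{proof}

\section{Examples}

We list the terms $L_{\psi,r}$ with $w\geq1$ in a few cases. By Lemma \ref{super},
the spaces $\mc K_{w,e}$ can be read off from the $\mc Z_{w-1,e+2}$. Note also that
$\mc K_{w,0}$ consists of all the invariants of weight $w$ of the forms
$F^\sigma(\eta)$.

\subsection{One vector field}
Let $N=1$ and $p=1$. The form $H$ has two odd coefficients, so only $e=0$ occurs. The
invariants of the binary quadratic $F$ are the polynomials in its discriminant, which
has weight $2$. The complete list is
\[
\sqrt{|g|}\,\Tr_{2k+2s}\big(\Omega^k\disc(F)^s\big),\qquad k,s\geq1,\quad 2k+2s\leq D.
\]
The couplings of [FL16] are the same expressions with $(F(1,0)F(0,1))^s$ in place of
$\disc(F)^s$. The trace is $SL_2$-invariant, and the invariant part of the first
polynomial is a nonzero multiple of the second. So that family is complete for one
vector field. For $D=4$ only the term of [Hor76] remains.

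\begin{remark}
Equation (19) of [DDE10] gives a Lagrangian in dimension $5$ which is quartic in $F$
and linear in the Weyl tensor $C$, and no such term is in our list. There is no
conflict. That expression is proportional to
$C^{\mu\nu\rho\tau}(F\wedge F)_{\mu\nu\kappa\lambda}(F\wedge F)_{\rho\tau}{}^{\kappa\lambda}$.
It vanishes identically for $D=5$, because $F\wedge F$ is then dual to a vector and
$C$ is traceless.
\end{remark}

\subsection{Dimension four}
Let $D=4$, with any collection of forms. By Lemma \ref{super} and \eqref{adm}, only
the triples $(2,0,4)$ and $(3,1,4)$ can contribute. The first gives the polarizations
of Horndeski's term, which are symmetric in two $1$-forms. The second corresponds to
$\mc Z_{2,3}$, which is spanned by the invariants trilinear in two odd linear forms
and one quadratic form. It gives one cubic coupling for each choice of a $2$-form and
of an unordered pair of distinct $1$-forms.

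\subsection{The three-form in dimension eleven}
Let $N=1$, $p=3$ and $D=11$. Now $F$ is a binary quartic with even coefficients. Its
invariants are the polynomials in the classical invariants $I$ and $J$, of weights
$4$ and $6$. The cubic $H$ has odd coefficients $H_0,\dots,H_3$. Its degree in an
invariant is even and at most $4$, so $e=0$ or $e=2$. The spaces $\mc Z_{a,4}$
consist of the products of $H_0H_1H_2H_3$ with invariants of $F$. Condition
\eqref{adm} leaves the following eight couplings:
\[
\begin{array}{c|c|c|c|c}
\psi & I & J & I^2 & S_2S_1(H_0H_1H_2H_3)\\ \hline
(w,e) & (4,0) & (6,0) & (8,0) & (7,2)\\ \hline
r & 6,\,8,\,10 & 8,\,10 & 10 & 9,\,11
\end{array}
\]
Together with the five Lovelock terms, the term $A\wedge F\wedge F$ and the functions
$f(g,F)$, they give all second order theories for the bosonic fields of eleven
dimensional supergravity. Of the eight, only the one with $r=9$ survives in flat
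space. It is a covariant extension of the quartic Galileon of [DMS16].

\subsection{Galileons of a single form}
For $D\leq11$, Theorem \ref{gal} gives one Galileon for each of the pairs
$(p,n)=(2,4)$, $(2,6)$, $(3,4)$, $(4,3)$, $(4,4)$, and no other with $n\geq3$. This
is the list of [DGMS17]. The cubic $4$-form theory found there corresponds to the
invariant $J$ of the binary quartic. In arbitrary dimension, the $4$-form Galileons
with $n\geq3$ have a basis indexed by the monomials $I^iJ^l$ with $2i+3l=n$ and
$3n-1\leq D$. For instance, there are two with $n=6$ as soon as $D\geq17$.

\end{document}
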